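\documentclass[preprint,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{\Large \bf $A_4$ See-Saw Models and the Necessity of Form Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Form Dominance, proposed by Chen and King as a sufficient condition for
mass-independent mixing in the type I see-saw mechanism, follows from the behaviour of a single
angle. For any number of right-handed neutrinos, if the solar angle does not change when their
masses are varied, then every column of the Dirac mass matrix is proportional to a column of the
MNS matrix. More generally, a mass-independent mixing relation either holds for all relabellings
of the mass eigenstates or is accompanied by a fixed column. For three massive neutrinos, a
constant solar angle fixes the whole mixing matrix in any model that is holomorphic in its
couplings, whatever the origin of the masses. We then construct $A_4$ see-saw models with Natural
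Form Dominance and an arbitrary spectrum for every algebraic mixing matrix in which no mass
eigenstate is a pure flavour state. One such model has a unique vacuum, giving
$\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0221$, $\sin^2\theta_{23}=0.521$ and $\delta=\pi$
at leading order.
\end{abstract}

\maketitle

\section{Introduction}

Two of the three lepton mixing angles are now precisely measured. A global fit including the
latest JUNO data gives, for the favoured normal ordering \cite{fit},
\begin{eqnarray}
\label{data}
\sin^2\theta_{12}=0.3033^{+0.0057}_{-0.0056}\,, &\quad&
\sin^2\theta_{13}=0.02212^{+0.00054}_{-0.00055}\,, \nonumber\\
\sin^2\theta_{23}=0.546^{+0.017}_{-0.024}\,, &\quad&
\delta/\pi=1.08^{+0.12}_{-0.11}\,.
\end{eqnarray}
Family symmetry models aim to explain such values as pure numbers. In the strongest case the
neutrino mass matrix is form diagonalizable \cite{LV}, so that none of the angles depends on the
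parameters which set the masses. Chen and King \cite{CK} showed that the type I see-saw mechanism
\cite{seesaw} has this property under Form Dominance (FD), the condition that the columns of the
Dirac mass matrix lie along those of the MNS matrix. They found FD at work in minimal $A_4$ models
of tri-bimaximal mixing (TBM) \cite{TBM,AF}. They also proposed Natural Form Dominance (NFD), with
one flavon for each column, and left the construction of such models open.

Later work has addressed both the scope of FD and its realization. FD is equivalent to a diagonal
Casas-Ibarra matrix and makes the leptogenesis asymmetries vanish \cite{CKM}. The closest result
to a converse is that of Aristizabal Sierra {\it et al.} \cite{AS}. Assuming that the
{\it entire} mixing matrix consists of pure numbers, and discarding cancellations as fine-tuned,
they obtained FD up to real rotations of degenerate right-handed neutrinos. On the model building
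side, the three TBM columns and many other flavon alignments have been derived from orthogonality
conditions \cite{KL,CSD2,K13}. However, the resulting realistic models, such as the Littlest
Seesaw \cite{LS}, use non-orthogonal columns and so give up FD. The alternative of fixing all
angles by residual symmetries of a finite group was classified for Majorana neutrinos by Fonseca
and Grimus \cite{FG}. Their only viable series has a trimaximal column, implying
$\sin^2\theta_{12}\simeq 0.341$, which is now about $5.8\sigma$ from the JUNO value \cite{KK}.

In this paper we prove a converse which needs only one angle: if $\theta_{12}$ is independent of
the right-handed neutrino masses, then FD holds, and $\theta_{13}$, $\theta_{23}$ and $\delta$ are
independent of them too. This follows from a classification of all Dirac mass matrices into three
types, according to the Galois group that permutes the light neutrino masses. We extend the
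conclusion about the mixing matrix to arbitrary holomorphic models. We then determine which mixing
matrices NFD can produce. Only algebraic ones are possible, and we show that $A_4$, with Abelian
shaping symmetries, produces all those in which no mass eigenstate is a pure flavour state.

The paper proceeds in four steps. Section \ref{II} derives a rule obeyed by every
parameter-independent mixing relation in the flavour basis. Section \ref{III} uses it to prove the
necessity of FD, first in the see-saw mechanism and then in its holomorphic version. Section
\ref{IV} constructs the $A_4$ models and gives a realistic example. Section \ref{V} discusses the
consequences and the limits of the results.

\section{Mixing Relations in the Flavour Basis \label{II}}

We work at tree level in the flavour basis, which is held fixed while the neutrino parameters are
varied. In terms of the columns $\Phi_i$ of the MNS matrix $U$, the effective neutrino mass matrix
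and its Hermitian square are
\begin{equation}
m=\sum_i m_i\,\Phi_i\Phi_i^T,\qquad
H=mm^\dagger=\sum_i\lambda_i\,\Phi_i\Phi_i^\dagger,\qquad \lambda_i=|m_i|^2 .
\end{equation}
Let $m$ depend real-analytically on parameters in an open ball $\mathcal B$, which may be
arbitrarily small. Writing $P_{\alpha i}=|U_{\alpha i}|^2$, we assume in sections \ref{II} and
\ref{III} that on $\mathcal B$, as in nature,
\begin{equation}
\label{assume}
\lambda_1,\lambda_2,\lambda_3\ \mbox{are distinct},\qquad P_{e1}>P_{e2}>P_{e3},
\end{equation}
with $\nu_3$ the heaviest or the lightest state. ``Constant'' will mean exactly constant on
$\mathcal B$, and for a column $\Phi_i$ it will mean constant up to an overall phase.

With $p(\lambda)=\det(\lambda-H)$, the usual formula for the eigenprojectors gives
\begin{equation}
\label{proj}
P_{\alpha i}=\frac{[\,{\rm adj}(\lambda_i-H)\,]_{\alpha\alpha}}{p'(\lambda_i)} .
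\end{equation}
The essential point is that the same rational function of $\lambda_i$ and $H$ appears for all
three values of $i$.

The real-analytic functions on $\mathcal B$ have no zero divisors, so their ratios form a field.
Let $K$ be a subfield containing the complex constants and the entries of $m$ and $m^*$. The
$\lambda_i$ are simple roots of $p$, hence real-analytic, and we define
\begin{equation}
\Gamma={\rm Gal}\big(K(\lambda_1,\lambda_2,\lambda_3)/K\big)\subseteq S_3 .
\end{equation}
We need two standard facts. First, $\lambda_i\in K$ if and only if $\Gamma$ fixes $i$. Second,
$\Gamma$ contains only even permutations if and only if the discriminant of $p$ is a square in
$K$.

An element $\sigma\in\Gamma$ leaves $H$ unchanged and sends $\lambda_i$ to $\lambda_{\sigma(i)}$.
By Eq.\ref{proj} it sends $P_{\alpha i}$ to $P_{\alpha\sigma(i)}$. Hence, for any polynomial $F$
with constant coefficients,
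\begin{equation}
\label{rule}
F(P_{\alpha i})=0\ \mbox{on }\mathcal B\quad\Longrightarrow\quad
F(P_{\alpha\sigma(i)})=0\ \mbox{on }\mathcal B\ \mbox{ for all }\sigma\in\Gamma .
\end{equation}
The connection between permutation-symmetric mixing observables and rational functions of the mass
matrices was developed by Harrison, Roythorne and Scott \cite{HRS}. Here we use Eq.\ref{rule} in
the opposite sense, since a relation which is {\it not} symmetric restricts $\Gamma$. There are
three cases of particular interest.

(a) If $\theta_{12}$ is constant, then $\Gamma$ is trivial. Indeed $P_{e2}=tP_{e1}$ with a
constant $0<t<1$, so $P_{e\sigma(2)}=tP_{e\sigma(1)}$ for every $\sigma\in\Gamma$. By
Eq.\ref{assume} this requires $\sigma(1)<\sigma(2)$. The choice $(\sigma(1),\sigma(2))=(1,3)$
would give $P_{e3}=P_{e2}$, which is false. The choice $(2,3)$ is a three-cycle, whose square has
$(3,1)$ and is not allowed. Only the identity remains.

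(b) If one element $P_{ei}$ is constant, then $P_{e\sigma(i)}=P_{ei}$, so $\Gamma$ fixes $i$. For
$i=3$ this is the case of constant $\theta_{13}$.

(c) If $\theta_{23}$ is constant and not maximal, then $\Gamma\neq S_3$. Otherwise
$\cos^2\theta_{23}\,P_{\mu i}=\sin^2\theta_{23}\,P_{\tau i}$ would hold for all $i$, and summing
over $i$ would give $\theta_{23}=45^\circ$.

\section{The Necessity of Form Dominance \label{III}}

\subsection{The Type I See-saw Mechanism}

Consider any number $n$ of right-handed neutrinos in their diagonal mass basis, with real positive
masses $M_k$. Write the non-zero columns of the Dirac mass matrix as $a_kA_k$, where the $A_k$ are
fixed complex unit vectors and the $a_k$ are fixed positive numbers. The see-saw formula reads
\begin{equation}
\label{seesaw}
m=\sum_{k=1}^n x_k\,A_kA_k^T,\qquad x_k=a_k^2/M_k .
\end{equation}
We let the $x_k$ range over $\mathcal B$ and take $K=\mathbb C(x_1,\dots,x_n)$. FD is the
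statement that each $A_k$ lies along one of the $\Phi_i$. For three right-handed neutrinos and
three non-zero light masses this is precisely the condition of \cite{CK}. We call a column
$\Phi_i$ {\it protected} if it is constant and every $A_k$ is either parallel or orthogonal to it.
Our first result is the following.

\begin{quote}
{\it (I) The group $\Gamma$ fixes $i$ if and only if $\Phi_i$ is protected. There are exactly
three possibilities: FD holds and $\Gamma$ is trivial; one column is protected and $\Gamma=Z_2$;
or no column is protected and $\Gamma=S_3$. In particular, $\theta_{12}$ is independent of the
right-handed neutrino masses if and only if FD holds.}
\end{quote}

The derivation rests on the case of two right-handed neutrinos. Although $\mathcal B$ is small,
polynomial identities valid on it hold for all $x$, so we may set $x_k=x$, $x_l=y$ and all other
$x_j$ to zero. Define $c=A_k^\dagger A_l$, $s^2=1-|c|^2$ and $\rho={\rm Re}\,c^2$. Apart from a
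zero, the eigenvalues of $H$ are those of $XG^*XG$, where $X={\rm diag}(x,y)$ and $G$ is the Gram
matrix of $A_k,A_l$. Thus
\begin{equation}
\label{pair}
p(\lambda)=\lambda\,(\lambda^2-\tau\lambda+x^2y^2s^4),\qquad \tau=x^2+y^2+2\rho\,xy ,
\end{equation}
and the discriminant of the quadratic factor is
\begin{equation}
\label{Delta}
\Delta=\big[x^2+y^2+2(\rho+s^2)xy\big]\,\big[x^2+y^2+2(\rho-s^2)xy\big].
\end{equation}
Suppose that $\Delta$ is the square of a polynomial and that $s\neq0$. The two brackets differ by
$4s^2xy$ and are divisible by neither $x$ nor $y$, so they are coprime and each must be a square.
Then $\rho+s^2$ and $\rho-s^2$ both equal $\pm1$, which forces $s^2=1$. We conclude that
\begin{equation}
\label{key}
\Delta\ \mbox{is a square}\quad\Longrightarrow\quad A_k\ \mbox{and}\ A_l\
\mbox{are parallel or orthogonal}.
\end{equation}

Return now to general $n$, and let $\Phi$ be any fixed unit vector to which each $A_k$ is parallel
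or orthogonal. Then
\begin{equation}
\label{split}
m=d(x)\,\Phi\Phi^T+\tilde m,\qquad H\Phi=|d(x)|^2\,\Phi ,
\end{equation}
where $d$ is linear and $\tilde m$ collects the columns orthogonal to $\Phi$. Since $x$ is real,
$|d(x)|^2$ is a polynomial. A protected column therefore has $\lambda_i\in K$, and $\Gamma$ fixes
$i$.

Conversely, suppose that $\lambda_i\in K$. As $p$ is monic with polynomial coefficients, Gauss's
lemma shows that $\lambda_i$ is a polynomial $q(x)$. The identity $p(q(x))=0$ makes $q(x)$ an
eigenvalue of $H(x)$ for every real $x$, so
\begin{equation}
0\le q(x)\le {\rm Tr}\,H(x)\le {\rm const}\times|x|^2 .
\end{equation}
Hence $q$ is a positive semi-definite quadratic form.

If $q=0$, then
\begin{equation}
\det m=\sum_{j<k<l}x_jx_kx_l\,\big[\det(A_j,A_k,A_l)\big]^2
\end{equation}
vanishes identically, and all the $A_k$ lie in a plane. The unit normal to this plane is a
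constant null vector of $H$. Since the masses are distinct it is $\Phi_i$, which is thus
protected.

If $q\neq0$, then $q$ contains some $x_k^2$ with a positive coefficient. For each $l\neq k$, the
restriction of $q$ to the pair $(k,l)$ is non-zero, so it is a root of the quadratic factor in
Eq.\ref{pair}, and $\Delta=(2q-\tau)^2$. By Eq.\ref{key} every $A_l$ is parallel or orthogonal to
$A_k$. Eq.\ref{split} then applies with $\Phi=A_k$, giving
$p(\lambda)=(\lambda-|d|^2)\,\tilde p(\lambda)$, and $q$ is identically a root of one of these
factors. When only $x_k$ is non-zero we have $\tilde p(\lambda)=\lambda^2$ but $q>0$. Therefore
$q=|d|^2$ and $\Phi_i=A_k$ is protected.

It remains to exclude $\Gamma=Z_3$. If $\Gamma$ has only even elements, the discriminant of $p$ is
a square in $K$, hence the square of a polynomial. Its restriction to any pair is
$(x^2y^2s^4)^2\Delta$. So either $s=0$ or $\Delta$ is a square, and by Eq.\ref{key} any two Dirac
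columns are parallel or orthogonal. They then lie along the members of a fixed orthonormal basis,
each of which obeys Eq.\ref{split}. This is FD, and $\Gamma$ is trivial.

Finally, three protected columns are equivalent to FD. A constant $\theta_{12}$ therefore implies
FD by (a), while FD makes all of $U$ constant up to the phases of its columns. This completes the
proof of (I).

Combining (I) with Eq.\ref{rule} shows that {\it any mass-independent mixing relation either holds
under all six relabellings of the mass eigenstates, or is accompanied by a protected column}. By
(b), a constant $\theta_{13}$ protects the third column, and the sum rule
$\cos^2\theta_{12}\cos^2\theta_{13}=2/3$ protects the first. By (c), a constant non-maximal
$\theta_{23}$ protects at least one column.

Neither of the other two angles can replace $\theta_{12}$ in (I). Taking $A_3$ orthogonal to $A_1$
and $A_2$, with the latter two neither parallel nor orthogonal, gives a constant $\theta_{13}$
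without FD. Generic columns of the form $(a,b,b^*)^T$ with $a$ real give $\Gamma=S_3$ and
$\theta_{23}=45^\circ$. This is $\mu$--$\tau$ reflection symmetry \cite{HS}, whose relations
$P_{\mu i}=P_{\tau i}$ are indeed invariant under relabelling.

\subsection{General Holomorphic Models}

In many models the right-handed masses cannot be varied independently, or the masses have a
different origin altogether. Usually, however, $m$ is a holomorphic function of complex couplings
$z$. This is so for the type I, II, III and inverse see-saw formulae and their combinations. No
further information about the model is needed for our second result.

\begin{quote}
{\it (II) Let $m(z)$ be holomorphic on $\mathcal B\subset\mathbb C^n$, with $\det m\neq0$. If
$\theta_{13}$ is constant, so is $\Phi_3$. If $\theta_{12}$ is constant, then
\begin{equation}
\label{formdiag}
m(z)=\sum_i d_i(z)\,\Phi_i\Phi_i^T
\end{equation}
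with constant orthonormal $\Phi_i$ and holomorphic $d_i$, so that $m$ is form diagonalizable.}
\end{quote}

We take $K$ to be generated by the entries of $m$ and $m^*$. The first step is to show that an
eigenvalue $\lambda_i\in K$ is locally the squared modulus of a holomorphic function.

Let $V\subset\mathbb C^6$ be the smallest algebraic variety containing $m(\mathcal B)$, and let
$V^*$ be its complex conjugate. Holomorphic functions on $\mathcal B$ have no zero divisors, so
$V$ is irreducible. Suppose that a polynomial vanishes at $(m(z),m(z)^*)$ for all $z$. All its
Taylor coefficients in $z$ and $z^*$ then vanish, so it also vanishes at $(m(z),m(w)^*)$ for
independent $z,w$, and hence on $V\times V^*$. It follows that $K$ is the field of rational
functions of $(m,m')\in V\times V^*$, with $p(\lambda)=\det(\lambda-mm')$.

Let $V_0\subset V$ be the dense open set of smooth points with $\det m\neq0$. On $V_0\times V_0^*$
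the coefficients of $p$ are regular and its constant term never vanishes. Both $\lambda_i$ and
$1/\lambda_i$ therefore satisfy monic equations with regular coefficients. Smooth varieties are
normal, so if $\lambda_i\in K$ then both are regular.

We now use Rosenlicht's lemma \cite{Ros}: a nowhere vanishing regular function on a product of two
irreducible varieties is a product of such functions on the two factors. On a smaller ball
$\mathcal B'$ that is mapped into $V_0$, this gives $\lambda_i=f(z)\,h(z)^*$ with $f,h$
holomorphic and non-zero. The holomorphic function $f/h=\lambda_i/|h|^2$ is real and positive,
hence constant. Thus
\begin{equation}
\label{mod}
\lambda_i=|d(z)|^2\quad\mbox{on }\mathcal B'
\end{equation}
for a holomorphic function $d$.

The second step applies when $\lambda_i$ is the largest eigenvalue, so that $|d|$ is the operator
norm of $m$. Choose $z_0\in\mathcal B'$, put $\Phi=\Phi_i(z_0)$, and consider
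\begin{equation}
g(z)=\frac{\Phi^\dagger m(z)\,\Phi^*}{d(z)} .
\end{equation}
This function is holomorphic, with $|g|\le1$ and $|g(z_0)|=1$. By the maximum modulus principle it
is constant. Equality in the Cauchy-Schwarz inequality then gives $m(z)\Phi^*=g\,d(z)\Phi$, and,
as $m$ is symmetric, $H\Phi=\lambda_i\Phi$. The condition $m(z)\Phi^*\parallel\Phi$ is holomorphic
in $z$, so it extends to all of $\mathcal B$. The eigenvalues do not cross, and therefore $\Phi_i$
is constant. If $\lambda_i$ is the smallest eigenvalue, the same argument applies to $m^{-1}$.

For constant $\theta_{13}$, (b) gives $\lambda_3\in K$, so $\Phi_3$ is constant. For constant
$\theta_{12}$, (a) gives $\lambda_i\in K$ for all $i$. The columns of the heaviest and lightest
states are then constant, and the remaining one is fixed by orthogonality. This yields
Eq.\ref{formdiag} and proves (II).

Result (II) also gives FD itself when the right-handed masses are correlated. Let the Dirac
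columns in Eq.\ref{seesaw} be fixed, and let the $1/M_k(z)$ be linearly independent holomorphic
functions. For $i\neq j$, Eq.\ref{formdiag} requires
\begin{equation}
\sum_k \frac{a_k^2}{M_k(z)}\,(\Phi_i^\dagger A_k)(\Phi_j^\dagger A_k)=0 .
\end{equation}
Each term must vanish separately, so each $A_k$ lies along a single $\Phi_i$. In the usual minimal
$A_4$ model \cite{AF,CK} the $M_k$ are proportional to $3\alpha_s+\alpha_0$, $\alpha_0$ and
$3\alpha_s-\alpha_0$, where $\alpha_s,\alpha_0$ are the two flavon expectation values. Their
reciprocals have different poles and are independent. The FD found in \cite{CK} for this model is
thus forced by the constancy of its solar angle.

Neither hypothesis of (II) can simply be omitted. Acting on a fixed mass matrix with a real
$\mu$--$\tau$ rotation through a variable angle changes $\theta_{23}$ but not $\theta_{12}$ or
$\theta_{13}$, and this family is not holomorphic. The scaling ansatz \cite{MR} is holomorphic and
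has $\theta_{13}=0$ with $\theta_{23}$ free, but it has $m_3=0$.

\section{$A_4$ Models and Natural Form Dominance \label{IV}}

We now ask which constant mixing matrices can actually occur. There is one immediate restriction.
For a finite family symmetry with an isolated vacuum, the tree level mass matrices are algebraic
functions of the couplings, defined over the algebraic numbers. Evaluating them at generic
couplings with rational real and imaginary parts shows that a constant $U$ has algebraic entries,
up to rephasing. Our third result is that there is essentially no other restriction.

\begin{quote}
{\it (III) Let $U$ be unitary with algebraic entries, none of modulus one. There is a
supersymmetric see-saw model with symmetry $A_4\times Z_6^{N}\times U(1)_R$, for some $N$, which
at leading order and for generic couplings has finitely many supersymmetric vacua, one of which
realizes NFD with mixing matrix $U$. The three complex neutrino masses are independent parameters.
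All leading operators allowed by the symmetry are included.}
\end{quote}

The driving field method \cite{AF}, the use of orthogonality conditions \cite{KL,CSD2,K13} and the
fixing of flavon scales by discrete shaping symmetries \cite{AKLS} are known. We combine them with
von Staudt's classical construction of arithmetic from points and lines, which also underlies
Mn\"ev's universality theorem \cite{Mnev}.

\subsection{Vacuum Alignment}

We use the basis of \cite{AF,CK} in which the $A_4$ generator $T$ is diagonal, and label triplet
components by $0,1,2$. The singlets $1,1',1''$ are denoted $1_r$ with $r=0,1,2$. Each occurs once
in $3\times3$, with
\begin{equation}
\label{contr}
(\phi\chi)_r=\sum_{j+k\,\equiv\, r\ ({\rm mod}\ 3)}\phi_j\chi_k .
\end{equation}
For $\phi\neq0$ at least one $(\phi\phi)_r$ is non-zero, since their discrete Fourier transforms
are $(\sum_j\omega^{jk}\phi_j)^2$, where $\omega=e^{2\pi i/3}$.

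Flavons and Higgs doublets have $R$-charge $0$, lepton superfields have $1$, and driving fields
have $2$. We consider vacua in which the Higgs and slepton fields vanish at the flavour scale.
Each of the $N$ triplet flavons $\phi_a$ has charge $1$ under its own factor $Z_6^{(a)}$. It is
accompanied by singlets $\xi_a\sim1_{r_a}$ and $\bar\xi_a\sim1_{-r_a}$ of charges $2$ and $-2$. We
choose $r_a$ so that $(\phi_a\phi_a)_{r_a}\neq0$ along the intended direction. Three driving
fields per triplet then give
\begin{eqnarray}
\label{W0}
W_0&=&\sum_a X_a\Big(\sum_b c_{ab}\,\xi_b\bar\xi_b-\mu_a^2\Big)
+\sum_a\bar Y_a\big(\mu_a'\bar\xi_a+\kappa_a\xi_a^2\big)\nonumber\\
&&+\sum_a Y_a\big(g_a(\phi_a\phi_a)_{r_a}+\mu_a''\xi_a+\kappa_a'\bar\xi_a^2\big).
\end{eqnarray}
For generic couplings the $F$-terms of the $X_a$ fix each $\xi_a\bar\xi_a$ to a non-zero value.
Those of $\bar Y_a$ then fix $\xi_a^3\neq0$, and those of $Y_a$ fix
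$(\phi_a\phi_a)_{r_a}\neq0$. No triplet can therefore vanish. Once the direction of $\phi_a$ is
known there are six solutions, which form one orbit of $Z_6^{(a)}$.

We start from the two triplets $\phi_T,\phi_S$ of the minimal models, with $r_T=0$ and $r_S=1$.
Adding a singlet $\eta\sim1$ with the charge of $\phi_S$, two singlet driving fields $E',E''$ and
a triplet driving field $D$, we have
\begin{equation}
\label{W1}
W_1=E'(\phi_T\phi_T)_1+E''(\phi_T\phi_T)_2
+\Big(D\,\big[(\phi_S\phi_S)_{3_S}+\eta\,\phi_S\big]\Big)_0 ,
\end{equation}
where non-zero couplings are suppressed.

These conditions are most easily solved in the real basis $(x,y,z)$, where the singlet squares are
$x^2+\omega^ry^2+\omega^{2r}z^2$ and the triplet square is $(yz,zx,xy)$. For $\phi_T$ they give
$x^2=y^2=z^2$, the four body diagonals. For $\phi_S$ they give $(yz,zx,xy)=-\eta(x,y,z)$. If
$\eta\neq0$ this implies $x^2=y^2=z^2$, contradicting $(\phi_S\phi_S)_1\neq0$. So $\eta=0$, and
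$\phi_S$ lies along one of the three axes. The group $A_4$ is transitive on the twelve pairs of a
diagonal and an axis. Back in the $T$ basis we may therefore take
\begin{equation}
\label{seeds}
\langle\phi_T\rangle\propto(1,0,0),\qquad\langle\phi_S\rangle\propto(1,1,1).
\end{equation}

All further alignments come from singlet driving fields $O^r_{ab}\sim1_{-r}$, with charge $-1$
under both $Z_6^{(a)}$ and $Z_6^{(b)}$, $a\neq b$. Each one that we include contributes a single
term,
\begin{equation}
\label{W2}
W_2=\sum O^r_{ab}\,(\phi_a\phi_b)_r .
\end{equation}
Two independent conditions of this kind, involving earlier flavons, fix the direction of a new
flavon uniquely. Every flavon is charged under exactly one $Z_6$, and inspection of the charges
shows that $W_0+W_1+W_2$ contains all renormalizable couplings of the driving fields to the
flavons.

\subsection{The See-saw Mechanism and Natural Form Dominance}

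\subsubsection{Algebraic alignments}

Regard flavon directions as points of the complex projective plane, and call a point
{\it available} if a finite chain of the above steps produces it. The form $(\phi\chi)_0$ is
non-degenerate. A flavon orthogonal to two distinct points is thus the pole of the line joining
them, and a flavon orthogonal to two distinct poles is the intersection of their lines. We can
therefore join available points and intersect the resulting lines.

Since $(\phi\,\phi_T)_r\propto\phi_r$, the points $(0,1,0)$ and $(0,0,1)$ are available. Write
$[s,t]$ for $(1,s,t)$, so that Eq.\ref{seeds} gives $[0,0]$ and $[1,1]$. The line through these
two meets the line at infinity in $(0,1,1)$. We can now draw the horizontal, vertical and unit
slope lines through any available $[s,t]$. This lets us pass between $[s,0]$, $[s,s]$ and $[0,s]$,
and assemble or separate the two coordinates of a point. Call a number $s$ available if $[s,0]$
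is. Then:
\begin{itemize}
\item the unit slope line through $[t,s]$ meets the horizontal axis at $[t-s,0]$;
\item the line through $[0,0]$ and $[1,s]$ meets the vertical through $[t,0]$ at $[t,st]$, and
meets the line at infinity at $(0,1,s)$;
\item for a non-zero integer $k$, the line through $[0,0]$ and $[k,1]$ meets the vertical through
$[1,0]$ at $[1,1/k]$.
\end{itemize}
For all finite $s,t$, these steps join distinct points and intersect distinct lines. Any
polynomial in available numbers with rational coefficients is therefore available, by a chain that
never degenerates.

Given $U$, our target directions are
\begin{equation}
\label{target}
\langle\phi_i\rangle\propto(U_{ei},U_{\tau i},U_{\mu i}),\qquad i=1,2,3 .
\end{equation}
We shall want $r_i=0$, which requires $U_{ei}^2+2U_{\mu i}U_{\tau i}\neq0$. This can be arranged
by multiplying the $\tau$ row by a sixth root of unity, an unphysical rephasing. Since no entry
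has modulus one, each column excludes at most one of the six choices.

By the primitive element theorem, the ratios of entries within the columns generate a field
$\mathbb Q(\alpha)$, and each ratio is a polynomial in $\alpha$ with rational coefficients. If
$\alpha$ is rational, the directions in Eq.\ref{target} are already available. Otherwise let $f$
be the minimal polynomial of $\alpha$, and add a flavon $\phi_t$ with $r_t=0$ and only the one
condition $(\phi_t\phi_T)_2=0$. Eq.\ref{W0} forces its first component to be non-zero, so its
direction is $[t,0]$ for some finite $t$. From it we build a flavon $\phi_f$ along $[f(t),0]$, and
add one more driving field imposing
\begin{equation}
\label{close}
(\phi_f\,\phi_T)_1=0,\qquad\mbox{that is,}\qquad f(t)=0 .
\end{equation}
We also build the three $\phi_i$, using the polynomials in $t$ which reproduce Eq.\ref{target} at
$t=\alpha$.

Every vacuum has $f(t)=0$. Conversely every root of $f$ gives a vacuum, because the conditions
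$(\phi_a\phi_a)_{r_a}\neq0$ are preserved by Galois conjugation. Up to the symmetry, the vacua are
thus in one-to-one correspondence with the roots of $f$.

These vacua are non-degenerate. There are as many driving field components as flavon components,
and the equations are solved in succession with an invertible Jacobian at each stage. For $\phi_T$
the conditions $x^2=y^2=z^2$ are transverse. For $\phi_S$, the equations linearized at $(x,0,0)$
are $x\,\delta\eta=x\,\delta z=x\,\delta y=0$. The conditions from Eq.\ref{W2} are linear and
independent, Eq.\ref{W0} fixes each scale as a simple root, and Eq.\ref{close} has simple roots.
The flavon $F$-terms consequently set all driving fields to zero.

\subsubsection{The lepton sector}

Let the doublets $L\sim3$ have charge $1$ under $Z_6^{(T)}$, and let
$e^c,\mu^c,\tau^c\sim1,1'',1'$ have charge $-2$ under the same factor. The right-handed neutrinos
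$N_i\sim1$ have charge $-1$ under both $Z_6^{(T)}$ and $Z_6^{(i)}$. The Higgs doublets are
neutral. To first order in the inverse cutoff $1/\Lambda$, the complete lepton superpotential is
\begin{eqnarray}
\label{WL}
W_L&=&\frac{H_d}{\Lambda}\Big[y_e(L\phi_T)_0\,e^c+y_\mu(L\phi_T)_1\,\mu^c
+y_\tau(L\phi_T)_2\,\tau^c\Big]\nonumber\\
&&+\frac1\Lambda\sum_{i=1}^3\Big[y_i(L\phi_i)_0\,N_iH_u+h_i\,\xi_T\xi_i\,N_iN_i\Big].
\end{eqnarray}
In particular the charges forbid the bare operator $LLH_uH_u/\Lambda$.

The charged lepton and right-handed neutrino mass matrices are diagonal. The contraction
$(L\phi_i)_0$ interchanges the last two components of Eq.\ref{target}, so the $i$th Dirac column
is proportional to $\Phi_i$ and comes from the single flavon $\phi_i$.\footnote{In the opposite
chirality convention for the mass matrices, the construction is applied to $U^*$.} This is NFD.
With $v_u=\langle H_u\rangle$, the light masses are
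\begin{equation}
\label{masses}
|m_i|=\frac{|y_i|^2\,|\langle\phi_i\rangle|^2}{2\,|h_i\langle\xi_T\rangle\langle\xi_i\rangle|}\,
\frac{v_u^2}{\Lambda}\,.
\end{equation}
Their moduli and phases can be chosen independently through the $y_i$, with no cancellations. This
proves (III).

The result is stable against higher order terms. Let the mass parameters in Eq.\ref{W0} be of
order $v$. The $R$ symmetry keeps the flavon superpotential linear in the driving fields, so by
the implicit function theorem each vacuum persists for small $v/\Lambda$, with a relative shift of
order $v/\Lambda$. Further lepton operators, such as $\bar\xi_T\,LLH_uH_u/\Lambda^2$ and
$\xi_T(\phi_i\phi_j)_0N_iN_j/\Lambda^2$, are suppressed relative to Eq.\ref{WL} by at least the
same factor. K\"ahler corrections \cite{Kahler} begin at order $v^2/\Lambda^2$.

For a general $\alpha$, the other roots of $f$ need not give orthogonal Dirac columns. However, if
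$\mathbb Q(\alpha)=\mathbb Q$ the vacuum is unique up to the symmetry. If
$\mathbb Q(\alpha)=\mathbb Q(\omega)$ there are two vacua, related by complex conjugation of the
alignments, and both have NFD with the same angles and opposite $\delta$. Unitary matrices over
$\mathbb Q(\omega)$ are dense in $U(3)$, as the Cayley transform shows. Any mixing matrix can
therefore be approximated arbitrarily well by a model in which {\it every} supersymmetric vacuum
has NFD with the same three angles.

\subsubsection{A realistic example}

Particular matrices can be reached by much shorter chains than the general construction provides.
Table \ref{tab} gives one, in which fifteen triplets are added to $\phi_T$ and $\phi_S$, all with
$r_a=0$. Each line can be checked from Eq.\ref{contr}. Its two conditions are independent, and the
resulting direction has $(\phi\phi)_0\neq0$, so the vacuum is unique up to the symmetry.

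\begin{table}[t]
\begin{tabular}{c|c|c||c|c|c}
\hline
Flavon & Direction & Conditions & Flavon & Direction & Conditions\\
\hline
$\chi_1$ & $(0,1,-1)$ & $(\phi_T,0),\ (\phi_S,0)$ &
$\chi_9$ & $(-6,4,3)$ & $(\chi_8,0),\ (\chi_6,2)$\\
$\chi_2$ & $(0,1,1)$ & $(\chi_1,0),\ (\phi_T,0)$ &
$\chi_{10}$ & $(-5,-1,2)$ & $(\chi_8,2),\ (\chi_5,1)$\\
$\chi_3$ & $(-1,1,1)$ & $(\chi_1,0),\ (\chi_2,1)$ &
$\chi_{11}$ & $(1,5,5)$ & $(\chi_1,0),\ (\chi_{10},0)$\\
$\chi_4$ & $(2,1,1)$ & $(\chi_1,0),\ (\chi_3,0)$ &
$\phi_2$ & $(6,6,7)$ & $(\chi_1,2),\ (\chi_9,2)$\\
$\chi_5$ & $(-3,1,1)$ & $(\chi_1,0),\ (\chi_4,1)$ &
$\phi_3$ & $(5,23,-24)$ & $(\phi_2,1),\ (\chi_{11},0)$\\
$\chi_6$ & $(2,3,3)$ & $(\chi_1,0),\ (\chi_5,0)$ &
$\chi_{12}$ & $(5,-24,23)$ & $(\phi_2,0),\ (\chi_{11},0)$\\
$\chi_7$ & $(-2,1,1)$ & $(\chi_1,0),\ (\phi_S,0)$ &
$\phi_1$ & $(305,-179,-108)$ & $(\phi_2,1),\ (\chi_{12},0)$\\
$\chi_8$ & $(1,2,0)$ & $(\phi_T,2),\ (\chi_7,0)$ & & & \\
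\hline
\end{tabular}
\caption{An alignment chain, read down the left half and then the right. An entry $(\chi,r)$ in
the line of a flavon $\phi$ stands for the $F$-term condition $(\phi\chi)_r=0$.}
\label{tab}
\end{table}

The Dirac columns are proportional to the orthonormal vectors
\begin{equation}
\Phi_1=\frac{1}{11\sqrt{1130}}\left(\begin{array}{c}305\\-108\\-179\end{array}\right),\quad
\Phi_2=\frac1{11}\left(\begin{array}{c}6\\7\\6\end{array}\right),\quad
\Phi_3=\frac1{\sqrt{1130}}\left(\begin{array}{c}5\\-24\\23\end{array}\right).
\end{equation}
For all values of the neutrino masses, the mixing parameters are therefore
\begin{eqnarray}
\label{pred}
\sin^2\theta_{12}=\frac{8136}{26741}\simeq0.3043, &\quad&
\sin^2\theta_{13}=\frac5{226}\simeq0.02212,\nonumber\\
\sin^2\theta_{23}=\frac{576}{1105}\simeq0.5213, &\quad& \delta=\pi .
\end{eqnarray}
The matrix is real, and $\delta=\pi$ rather than $0$ follows from
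$|U_{\mu2}|=7/11=c_{12}c_{23}+s_{12}s_{23}s_{13}$ in the standard notation. Each value in
Eq.\ref{pred} is within $1.1\sigma$ of the corresponding one in Eq.\ref{data}. The chain was
chosen with the data in view, so it establishes that realistic NFD exists, and is not an
explanation of the measured values.

\section{Discussion and Conclusion \label{V}}

The measured lepton mixing angles have ruled out TBM and strongly disfavour the other patterns
that are completely fixed by finite residual symmetries. We have shown that FD is independent of
these patterns, and that it cannot be avoided by a see-saw model which fixes the solar angle. If
$\theta_{12}$ is independent of the right-handed neutrino masses then FD holds, for any number of
right-handed neutrinos. Short of FD there are only two possibilities: a single protected column,
or mixing relations that hold under every relabelling of the mass eigenstates. In any holomorphic
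model with three massive neutrinos, a constant solar angle likewise fixes all the angles and the
Dirac phase.

Two consequences follow directly. First, a pattern with a fixed solar angle and an adjustable
reactor angle, such as tri-bimaximal-reactor mixing \cite{TBR,KL}, can never be exact in these
classes of models. It must be an approximation, or involve parameters of the charged lepton
sector. Second, for three right-handed neutrinos and three massive light neutrinos, FD makes all
the flavoured CP asymmetries of standard leptogenesis vanish \cite{CKM}. A non-zero asymmetry then
requires $\theta_{12}$ itself to depend on the right-handed neutrino masses.

We have also answered the model building question raised in \cite{CK}, for essentially every
mixing matrix for which it can have an answer. With shaping symmetries, $A_4$ realizes NFD for any
algebraic $U$ with no pure flavour eigenstate, and the spectrum is unconstrained. It follows that
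no measurement of the mixing parameters can exclude $A_4$ models with NFD as a class. Agreement
with data is significant only when the flavon content is restricted in advance.

The results have definite limits. Statements (I) and (II) concern exact constancy at tree level
with the charged lepton basis fixed. They do not exclude the approximate constancy that arises in
hierarchical limits. Statement (III) holds at leading order, and we have not evaluated the
coefficients of the $v/\Lambda$ corrections to Eq.\ref{pred}, nor renormalization group effects.
Our example uses seventeen triplets, and we make no claim that this is minimal. Finding the
shortest alignment chains compatible with Eq.\ref{data} is a natural next step.

\end{document}
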